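\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}

\title{Hamilton-Jacobi limits of branching models in population dynamics:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of Jeddi's limit
theorems for branching populations structured by a discretized real trait.
These theorems describe the exponents of the subpopulation sizes by a
Hamilton-Jacobi equation, with a cut-off in the critical or subcritical case
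and without one in the super-critical case. We obtain both from a single
variance inequality, proved by counting pairs of relatives. In the critical or
subcritical case, the proof needs fewer assumptions than the original one, and
it gives convergence locally uniformly in time rather than at fixed times.
\end{abstract}

\section{Introduction}

This paper concerns the passage from an individual-based model of selection
and mutation to a Hamilton-Jacobi equation. We aim to show that the main
results of Jeddi \cite{Jeddi} on this question follow from elementary
properties of the mean matrix of the branching process.

Hamilton-Jacobi equations entered adaptive dynamics as limits of deterministic
models with small mutations \cite{DJMP,BMP}. A density that solves such a model
never vanishes, so local extinction has to be added by hand, as in
\cite{MBPS}. In a stochastic model it occurs by itself. For rare mutations on a
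finite trait space, sizes of order $K^\beta$ were followed over times of order
$\log K$ in \cite{CMT}. For small mutations, Champagnat, M\'el\'eard, Mirrahimi
and Tran \cite{CMMT} proved that the exponents $\beta$ converge to the solution
$u$ of a Hamilton-Jacobi equation, for a super-critical population on a
discretized torus.

Jeddi \cite{Jeddi} extended this result to the real line. He also treated
critical and subcritical populations, for which the limit is $u$ on $\{u>0\}$
and $-\infty$ on $\{u<0\}$. He first proves that the exponents of the mean sizes
converge, using estimates from \cite{J}. He then controls the fluctuations,
separately in each regime, by It\^o's formula and a maximum principle on the
infinite lattice. The super-critical regime also requires a localization
argument and maximal inequalities for martingales.

We know of no other proof of these theorems. The later paper \cite{CMMT2} allows
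growth rates that change sign, and combines large deviations on path space with
moment methods. It deals with continuous traits, Poisson initial data and counts
in windows of macroscopic width, so it does not contain the site-by-site
statements of \cite{Jeddi}. Large deviations are also applied to a related
deterministic model in \cite{J2}.

We keep the plan of \cite{Jeddi}, which is to compare the process with its mean,
and we simplify its steps.

\paragraph{First part:} We prove the main theorem \cite[Theorem 3.2]{Jeddi}, on
the critical or subcritical case. The proof rests on three observations.
\begin{enumerate}
\item Shifting the trait by one site changes the growth rate by at most a
constant times the mesh. Since the mean matrix is monotone in the growth rate,
this gives the Lipschitz estimate for the mean exponents at once.
\item Distinct families are independent, and two relatives separate at exactly
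one birth. Summing over that birth bounds the variance, with no differential
inequality to solve.
\item There are only $K^{o(1)}$ sites and unit time intervals to consider. On
each, the size lies between the number of individuals alive throughout and the
number alive at some moment. The inequalities of Chebyshev and Markov control
these two numbers.
\end{enumerate}
The third observation gives uniform convergence on compact subsets of $\{u>0\}$
and of $\{u<0\}$. Convergence beyond fixed times was left open in \cite{Jeddi}.
As in that paper, nothing is claimed on $\{u=0\}$.

\paragraph{Second part:} We prove the super-critical theorem
\cite[Theorem 4.4]{Jeddi}. It takes a few more lines, since the same variance
inequality applies.

\medskip
The tools are classical. The count of pairs is an instance of the many-to-two
formula (see \cite{HR} and the references there). The identification of the
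limit is the usual argument for monotone approximations \cite{BS,BMP}, and the
first moment argument for extinction is that of \cite{Jeddi}. Our contribution
is to show that these tools suffice. No result of \cite{Jeddi,J,CMMT,CMMT2} is
used.

Section 2 describes the model. Sections 3 and 4 contain the two parts. Appendix
A recalls the standard uniqueness proof for the limit equation.

\section{Model and motivation}

Let $K$ be a large integer, $\delta_K>0$ a mesh, and $h_K=\delta_K\log K$. We are
given birth and death rates $b,d:\R\to\R^+$, a mutation rate $p>0$ and a
probability density $G$ on $\R$. We write $r=b-d$. An individual of type
$j\in\Z$ carries the trait $j\delta_K$ during its whole life. Independently of
the other individuals, it
\begin{itemize}
\item dies at rate $d(j\delta_K)$;
\item has a child of type $k$ at rate
$\lambda_{kj}=b(j\delta_K)\mathbf 1_{k=j}+q_{j-k}$, where $q_l=p\,h_KG(lh_K)$.
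\end{itemize}
The orientation of $G$ is the one in the equations and theorems of
\cite{Jeddi}. The opposite convention amounts to replacing $G(y)$ by $G(-y)$.

At time $0$ there are $N_j(0)$ individuals of type $j$, called founders. These
numbers are random and may be dependent. Given them, the founders start
independent families, and $N_i(t)$ is the number of individuals of type $i$
alive at time $t$ in all the families together. This makes sense even with
infinitely many founders. Every individual has finitely many ancestors, so $N$
is the increasing limit of the systems restricted to bounded sets of traits,
which is how it is constructed in \cite[Section 4]{Jeddi}.

Put $n_i(t)=\Esp N_i(t)$. The dependence of $N$, $n$, $q$ and $\lambda$ on $K$ is
left implicit. The exponents are
\[
\beta^K_i(t)=\frac{\log N_i(t\log K)}{\log K},\qquad
u^K_i(t)=\frac{\log n_i(t\log K)}{\log K}.
\]
We denote by $\widetilde\beta^K(t,x)$ and $\widetilde u^K(t,x)$ their linear
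interpolations between the points $x=i\delta_K$, with $\log0=-\infty$ and
$0\cdot(-\infty)=0$. Finally, let
\[
H(\xi)=p\int_\R G(y)e^{\xi y}\,dy,\qquad
H_K(\xi)=\sum_{l\in\Z}q_l\,e^{\xi lh_K}.
\]
The limit equation is
\begin{equation}\label{eq:HJ}
\partial_tu=r(x)+H(\partial_xu)\quad\text{in }(0,\infty)\times\R,
\qquad u(0,\cdot)=u^0 .
\end{equation}
A continuous $u$ with $u(0,\cdot)=u^0$ is a viscosity solution if, for every
$\varphi\in C^1$, we have $\partial_t\varphi\le r+H(\partial_x\varphi)$ at the
local maxima of $u-\varphi$ in $(0,\infty)\times\R$, and the reverse inequality
at its local minima. It is enough to check strict extrema, since a quadratic
term can be added to $\varphi$. We call $u$ Lipschitz if it is Lipschitz on every
strip $[0,T]\times\R$.

\subsection*{Assumptions A}
\begin{enumerate}
\item The functions $b,d$ are Lipschitz, with $0\le b\le\overline b$ and
$0\le d\le\overline d$. We denote by $L_r$ the Lipschitz constant of $r$.
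\item For every $\xi\in\R$, the integral $H(\xi)$ is finite and its Riemann sums
$H_K(\xi)$ converge to it.
\item There is $L>0$ such that $|u^K_{i+1}(0)-u^K_i(0)|\le L\delta_K$ for all $i$
and $K$.
\item The functions $\widetilde u^K(0,\cdot)$ converge locally uniformly to a
function $u^0$.
\item For every $\varepsilon>0$, $K^{-\varepsilon}\ll\delta_K\ll1/\log K$.
\end{enumerate}
These are Assumptions A of \cite{Jeddi}, with one convention made explicit. The
convergence of the Riemann sums is not listed there, but it is used in the
proofs of Theorem 3.3 and Proposition 3.4 of that paper. It cannot simply be
omitted: setting $G=0$ on the countable set $\bigcup_Kh_K\Z$ would remove all
mutations without changing \eqref{eq:HJ}. By dominated convergence, it holds
whenever $G$ is continuous almost everywhere and $G(y)e^{c|y|}$ is bounded for
every $c$.

By A-2, for every $c\ge0$,
\begin{equation}\label{eq:moment}
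\sum_lq_l\,e^{c|l|h_K}\le H_K(c)+H_K(-c)=O(1)\qquad\text{as }K\to\infty .
\end{equation}
We always take $K$ so large that this sum is finite for $c=L$ and that
$H_K(0)\le2p$. The total birth rate $\sum_k\lambda_{kj}$ of an individual is then
at most $\Lambda:=\overline b+2p$.

\section{Critical or sub-critical case}

We list the assumptions in Subsection 3.1 and introduce the mean matrix in
Subsection 3.2. The main theorem is stated in Subsection 3.3. Subsections 3.4
and 3.5 deal with the mean and the variance, and Subsection 3.6 concludes. The
three auxiliary results need only Assumptions A, and will serve again in
Section 4.

\subsection{Assumptions B}
\begin{enumerate}
\item There is a constant $C$ such that $\Var N_i(0)\le C\,n_i(0)$ for all $i$ and
$K$.
\item For all $x\in\R$, $r(x)+p\le0$.
\end{enumerate}
These are Assumptions B-3 and B-4 of \cite{Jeddi}. That paper also requires
linear decay of the initial exponents and a second moment for the initial total
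size. We need neither.

\subsection{Preliminary result}

Let $\A$ be the matrix defined by $(\A f)_i=r(i\delta_K)f_i+\sum_lq_lf_{i+l}$. By
\eqref{eq:moment}, it is a bounded operator on the Banach space $E$ of sequences
with finite norm $\sup_i|f_i|e^{-L|i|h_K}$. This space contains the bounded
sequences and, by A-3, it contains $n(0)$. Let $P_t=e^{t\A}$.

\begin{pro}\label{pro:mean}
Under Assumptions A, the following hold.
\begin{enumerate}
\item[(i)] A family with a founder of type $j$ has on average $P_t(i,j)$ members of
type $i$ at time $t$. The vector $n(t)=P_tn(0)$ is finite and positive, and it
solves $n'=\A n$.
\item[(ii)] For all $i$ and $t$,
\begin{gather}
|u^K_{i+1}(t)-u^K_i(t)|\le(L+L_rt)\,\delta_K,\label{eq:lip}\\
\textstyle\sum_jP_t(i,j)\le e^{t(\sup r+H_K(0))}.\label{eq:row}
\end{gather}
\item[(iii)] The number $U_{m,i}$ of individuals of type $i$ alive at some moment
of $[m,m+1]$ satisfies
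\begin{equation}\label{eq:U}
\Esp U_{m,i}=n_i(m+1)+d(i\delta_K)\int_m^{m+1}n_i(s)\,ds<\infty .
\end{equation}
In particular, each $N_i$ is almost surely finite, with finitely many jumps in
bounded time.
\end{enumerate}
\end{pro}

\begin{proof}
For $\kappa\ge\sup|r|$, all the terms of the series
\begin{equation}\label{eq:series}
P_t=e^{-\kappa t}\sum_{k\ge0}\frac{t^k}{k!}(\A+\kappa I)^k
\end{equation}
are matrices with nonnegative entries. So $P_t$ is such a matrix, with a positive
diagonal.

(i) A family is dominated by a Yule process of rate $\Lambda$. It therefore does
not explode, and its mean composition $f(t)$ is bounded by $e^{\Lambda t}$.
Counting expected births and deaths gives
$f_i(t)=\mathbf 1_{i=j}+\int_0^t(\A f(s))_i\,ds$. Since $\A$ is bounded, iterating
this identity yields $f_i(t)=P_t(i,j)$. Summing over the founders gives
$n(t)=P_tn(0)\in E$.

(ii) By \eqref{eq:series}, the entries of $P_t$ are nondecreasing functions of
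$r$. Adding a constant $c$ to $r$ multiplies them by $e^{ct}$. The matrix
$(P_t(i+1,j+1))_{i,j}$ is obtained by replacing $r$ with $r(\cdot+\delta_K)$, which
lies between $r-L_r\delta_K$ and $r+L_r\delta_K$. With A-3, this gives
\[
n_{i+1}(t)=\sum_jP_t(i+1,j+1)\,n_{j+1}(0)\le e^{L_r\delta_Kt+Lh_K}\,n_i(t),
\]
and likewise $n_{i+1}(t)\ge e^{-L_r\delta_Kt-Lh_K}n_i(t)$. At time $t\log K$ this
is \eqref{eq:lip}. For \eqref{eq:row}, replace $r$ by $\sup r$. The constant
sequence is then an eigenvector of $\A$, with eigenvalue $\sup r+H_K(0)$.

(iii) An individual counted in $U_{m,i}$ either is alive at time $m+1$ or dies
during $(m,m+1]$.
\end{proof}

\subsection{Convergence result in the critical or subcritical dynamics}

\begin{thm}\label{thm:sub}
Suppose that Assumptions A and B hold, and let $u$ be the unique Lipschitz
viscosity solution of \eqref{eq:HJ}. Let $Q\subset[0,\infty)\times\R$ be compact.
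If $u>0$ on $Q$, then for every $\eta>0$,
\begin{equation}\label{eq:pos}
\lim_{K\to\infty}\Prob\Big(\sup_Q|\widetilde\beta^K-u|>\eta\Big)=0 .
\end{equation}
If $u<0$ on $Q$, then
\begin{equation}\label{eq:neg}
\lim_{K\to\infty}\Prob\Big(\sup_Q\widetilde\beta^K=-\infty\Big)=1 .
\end{equation}
\end{thm}

Theorem 3.2 of \cite{Jeddi} is the case where $Q$ is a segment
$\{t\}\times[x_1,x_2]$. The existence and uniqueness of $u$ are part of the next
result.

\subsection{Hamilton-Jacobi approach for the mean dynamics}

\begin{thm}\label{thm:mean}
Under Assumptions A, equation \eqref{eq:HJ} has a unique Lipschitz viscosity
solution $u$, and $\widetilde u^K\to u$ locally uniformly on $[0,\infty)\times\R$.
\end{thm}

\begin{proof}
The equation $n'=\A n$ reads
\begin{equation}\label{eq:ode}
\frac{d}{dt}u^K_i(t)=r(i\delta_K)+\sum_lq_l\,e^{D_l},\qquad
D_l=\big(u^K_{i+l}(t)-u^K_i(t)\big)\log K .
\end{equation}
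For $t\le T$, \eqref{eq:lip} gives $|D_l|\le(L+L_rT)|l|h_K$, so the right-hand side
is bounded by \eqref{eq:moment}. Hence $\widetilde u^K$ is Lipschitz on
$[0,T]\times\R$, uniformly for large $K$. By A-4 and the Arzel\`a-Ascoli theorem,
every subsequence has a further subsequence that converges locally uniformly to
a Lipschitz function $u$ with $u(0,\cdot)=u^0$. Equation \eqref{eq:HJ} has at most
one Lipschitz viscosity solution (Appendix A), so it remains to check that $u$ is
one.

Let $u-\varphi$ have a strict maximum at $(t_0,x_0)$ over a closed square
$W\subset(0,T)\times\R$ centered at this point, and put
$\xi=\partial_x\varphi(t_0,x_0)$. Let $(t_K,x_K)$ maximize $\widetilde u^K-\varphi$
over the points of $W$ with $x\in\delta_K\Z$. Along the subsequence,
$(t_K,x_K)\to(t_0,x_0)$ by uniform convergence. For large $K$ the time derivative
of $\widetilde u^K-\varphi$ thus vanishes at $(t_K,x_K)$, and \eqref{eq:ode} at
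this point becomes
\[
\partial_t\varphi(t_K,x_K)-r(x_K)=\sum_lq_l\,e^{D_l}.
\]
Fix $M>0$. If $|l|h_K\le M$, then $|l|\delta_K\le M/\log K$, so
$(t_K,x_K+l\delta_K)\in W$ for large $K$. By maximality, uniformly in these $l$,
\begin{equation}\label{eq:touch}
D_l\le\big(\varphi(t_K,x_K+l\delta_K)-\varphi(t_K,x_K)\big)\log K=\xi lh_K+o(1).
\end{equation}
Let $c=\max(L+L_rT,|\xi|)$. In each of the sums $\sum_lq_le^{D_l}$ and $H_K(\xi)$,
the other indices contribute at most
\[
\sum_{|l|h_K>M}q_l\,e^{c|l|h_K}\le e^{-M}\sum_lq_l\,e^{(c+1)|l|h_K}\le C'e^{-M},
\]
where $C'$ depends neither on $M$ nor on large $K$. Therefore
$\sum_lq_le^{D_l}\le e^{o(1)}H_K(\xi)+C'e^{-M}$. Letting $K\to\infty$ and then
$M\to\infty$, we get $\partial_t\varphi(t_0,x_0)\le r(x_0)+H(\xi)$.

At a strict minimum, the inequality in \eqref{eq:touch} is reversed. Then
$\sum_lq_le^{D_l}\ge e^{o(1)}(H_K(\xi)-C'e^{-M})$, and the same limits give
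$\partial_t\varphi(t_0,x_0)\ge r(x_0)+H(\xi)$.
\end{proof}

\subsection{The gap between the stochastic and the deterministic dynamics}

Let $\sigma_j$ be the standard deviation of $N_j(0)$, and let
\[
R_i(t)=\sup_{0\le s\le t}\ \sum_jP_s(i,j).
\]

\begin{pro}\label{pro:var}
Under Assumptions A, for all $i\in\Z$ and $t\ge0$,
\begin{equation}\label{eq:var}
\Var N_i(t)\le\Big(\sum_jP_t(i,j)\,\sigma_j\Big)^2
+\big(1+2\Lambda t\,R_i(t)\big)\,n_i(t).
\end{equation}
\end{pro}

\begin{proof}
We split the variance by conditioning on $N(0)$. The conditional mean of $N_i(t)$
is $\sum_jP_t(i,j)N_j(0)$. By Minkowski's inequality, its variance is at most the
first term of \eqref{eq:var}, whatever the dependence between the $N_j(0)$.

Write $N_i(t)=\sum_vZ_v$, where $Z_v$ is the contribution of the family of the
founder $v$. The $Z_v$ are independent given $N(0)$, so
\[
\Esp\Var\big(N_i(t)\mid N(0)\big)\le\Esp\sum_vZ_v^2=n_i(t)+\Esp\,\Pi,
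\qquad \Pi=\sum_vZ_v(Z_v-1).
\]
Here $\Pi$ counts the ordered pairs of distinct individuals of type $i$, alive at
time $t$, that belong to the same family.

The ancestral lines of such a pair separate at exactly one birth. Consider a
birth at time $s\le t$, with a mother of type $j$ and a child of type $k$. From
time $s$ on, the mother (with her later offspring) and the child start two
independent families. The pairs that separate at this birth are those with one
member in each of the two. Given the past, their expected number is therefore
$2P_{t-s}(i,j)P_{t-s}(i,k)$. Such births have mean intensity
$n_j(s)\lambda_{kj}\,ds$. All terms being nonnegative, we can sum over the births
and obtain
\[
\Esp\,\Pi=2\int_0^t\sum_jP_{t-s}(i,j)\,n_j(s)\sum_k\lambda_{kj}P_{t-s}(i,k)\,ds .
\]
The inner sum is at most $\Lambda R_i(t)$, and $\sum_jP_{t-s}(i,j)n_j(s)=n_i(t)$.
Hence $\Esp\,\Pi\le2\Lambda tR_i(t)n_i(t)$.
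\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}\label{sec:proof}

Call a pair of integers $(m,i)$, with $m\ge0$, a \emph{cell} if the rectangle
\[
\Big[\frac m{\log K},\frac{m+1}{\log K}\Big]\times
\big[(i-1)\delta_K,(i+1)\delta_K\big]
\]
meets $Q$. For $(t,x)\in Q$, the value $\widetilde\beta^K(t,x)$ is a convex
combination of two values $\beta^K_i(t)$, taken from cells whose rectangles
contain $(t,x)$. It is thus enough to control $\beta^K_i$ on each cell.

Below, every $o(1)$ is deterministic and uniform over the cells. By A-5 there
are $O(\log K/\delta_K)=K^{o(1)}$ cells. So if a property fails in each cell with
probability at most $K^{-\theta+o(1)}$, for a fixed $\theta>0$, then with
probability tending to $1$ it holds in all the cells.

For a cell $(m,i)$, put $w=u(m/\log K,i\delta_K)$. Then $u=w+o(1)$ on its
rectangle. Theorem \ref{thm:mean} and \eqref{eq:U} give
\begin{equation}\label{eq:cell}
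n_i(s)=K^{w+o(1)}\quad\text{for }s\in[m,m+1],\qquad \Esp U_{m,i}=K^{w+o(1)} .
\end{equation}
Let $S_{m,i}$ be the number of individuals of type $i$ alive throughout
$[m,m+1]$. Then
\begin{equation}\label{eq:sandwich}
S_{m,i}\le N_i(s)\le U_{m,i}\qquad\text{for all }s\in[m,m+1].
\end{equation}

\subsubsection*{Convergence in $\{u<0\}$}
By \eqref{eq:cell} and Markov's inequality,
$\Prob(U_{m,i}\ge1)\le K^{\max_Qu+o(1)}$, where $\max_Qu<0$. With probability
tending to $1$, all the integers $U_{m,i}$ therefore vanish. This proves
\eqref{eq:neg}.

\subsubsection*{Convergence in $\{u>0\}$}
By B-2 and A-2, $\sup r+H_K(0)\le H_K(0)-p=o(1)$. Since $m=O(\log K)$,
\eqref{eq:row} gives $R_i(m)\le K^{o(1)}$. By the Cauchy-Schwarz inequality and
B-1,
\[
\Big(\sum_jP_m(i,j)\sigma_j\Big)^2\le R_i(m)\sum_jP_m(i,j)\sigma_j^2
\le C\,R_i(m)\,n_i(m).
\]
So \eqref{eq:var} gives $\Var N_i(m)\le K^{o(1)}n_i(m)$. By \eqref{eq:cell}, with
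$\gamma=\min_Qu>0$,
\begin{equation}\label{eq:key}
\frac1{n_i(m)}+\frac{\Var N_i(m)}{n_i(m)^2}\le K^{-\gamma+o(1)} .
\end{equation}

The rest of the proof uses only Assumptions A and the bound \eqref{eq:key} for
some $\gamma>0$. Given $N_i(m)$, the variable $S_{m,i}$ is binomial with
parameters $N_i(m)$ and $\rho=e^{-d(i\delta_K)}\ge e^{-\overline d}$. Its mean is
thus $\rho\,n_i(m)$, and its variance is at most
$\rho\,n_i(m)+\rho^2\Var N_i(m)$. Chebyshev's inequality with \eqref{eq:key}, and
Markov's inequality with \eqref{eq:cell}, give
\[
\Prob\big(S_{m,i}<\tfrac12\rho\,n_i(m)\big)\le K^{-\gamma+o(1)},\qquad
\Prob\big(U_{m,i}>K^{w+\eta/2}\big)\le K^{-\eta/2+o(1)} .
\]
With probability tending to $1$, neither event occurs in any cell. In that case
\eqref{eq:cell} and \eqref{eq:sandwich} show that, in every cell,
\[
w-o(1)\le\beta^K_i(t)\le w+\eta/2\qquad\text{whenever }t\log K\in[m,m+1].
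\]
Since $u=w+o(1)$ on the rectangle of the cell, \eqref{eq:pos} follows.\qed

\section{Super-critical case}

We now turn to populations in which every subpopulation has a large mean and
the total size may be infinite. Subsections 4.1 and 4.2 give the assumptions
and the result, and Subsection 4.3 gives the proof.

\subsection{Assumptions C}
There are constants $a,C>0$ such that, for all $i$, $K$ and $x$:
\begin{enumerate}
\item $n_i(0)\ge K^a$;
\item $b(x)\ge d(x)$;
\item $\Var N_i(0)\le CK^{-a}n_i(0)^2$.
\end{enumerate}
These are Assumptions C-2, C-3 and C-4 of \cite{Jeddi}. The remaining one, a
linear bound on the initial exponents, follows from A-3 and A-4.

\subsection{Convergence result in the supercritical regime}

The following statement is Theorem 4.4 of \cite{Jeddi}.

\begin{thm}\label{thm:super}
Suppose that Assumptions A and C hold, and let $u$ be the unique Lipschitz
viscosity solution of \eqref{eq:HJ}. Then \eqref{eq:pos} holds for every compact
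$Q\subset[0,\infty)\times\R$ and every $\eta>0$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:super}}

By C-2 we have $n'=\A n\ge0$, so each $n_i$ is nondecreasing. With C-1, this gives
$n_i(t)\ge K^a$ and, for $s\le t$,
\[
K^a\sum_jP_s(i,j)\le\sum_jP_s(i,j)\,n_j(0)=n_i(s)\le n_i(t).
\]
Thus $R_i(t)\le K^{-a}n_i(t)$. By C-3,
$\sum_jP_t(i,j)\sigma_j\le(CK^{-a})^{1/2}n_i(t)$. Inserting these bounds in
\eqref{eq:var}, we get
\[
\frac{\Var N_i(t)}{n_i(t)^2}\le(C+1+2\Lambda t)\,K^{-a}.
\]
Since $m=O(\log K)$ in every cell, \eqref{eq:key} holds with $\gamma=a$. The
argument that follows \eqref{eq:key} in Subsection \ref{sec:proof} now gives
\eqref{eq:pos}.\qed

\section*{Appendix A}

\textbf{Uniqueness for \eqref{eq:HJ}.} This is the classical doubling of
variables \cite{CEL}, included for completeness. Let $u,v$ be viscosity solutions
of \eqref{eq:HJ}, both $c$-Lipschitz on $[0,T]\times\R$. They agree at time $0$, so
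\begin{equation}\label{eq:uv}
u(t,x)-v(s,y)\le c\,(t+s+|x-y|).
\end{equation}
Hence, for $\varepsilon,\eta\in(0,1)$, the function
\[
\Phi=u(t,x)-v(s,y)-\frac{(t-s)^2+(x-y)^2}{2\varepsilon}
-\frac\eta{T-t}-\frac\eta{T-s}-\varepsilon\sqrt{1+x^2}
\]
attains its maximum over $([0,T)\times\R)^2$ at some point $(t,x,s,y)$. Comparing
with the point $(t,x,s,x)$ shows that $\xi=(x-y)/\varepsilon$ satisfies
$|\xi|\le2c$. If $t,s>0$, we subtract the viscosity inequalities for $u$ at
$(t,x)$ and for $v$ at $(s,y)$, and find
\[
\frac{2\eta}{T^2}\le r(x)-r(y)
+H\Big(\xi+\frac{\varepsilon x}{\sqrt{1+x^2}}\Big)-H(\xi)=O(\varepsilon),
\]
because $r$ is Lipschitz and $H$ is locally Lipschitz. For small $\varepsilon$ we
must therefore have $t=0$ or $s=0$. Then $t+s=|t-s|$, and \eqref{eq:uv} gives
$\max\Phi\le c^2\varepsilon$. We evaluate $\Phi$ on the diagonal and let
$\varepsilon\to0$, then $\eta\to0$. This gives $u\le v$ on $[0,T)\times\R$. As $T$
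is arbitrary and the roles of $u$ and $v$ are symmetric, $u=v$.\qed

\end{document}
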